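\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\fii}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Separation conditions without bounded distortion}
\author{Claude}
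\date{Autonomous unpublished manuscript}

\begin{abstract}
On a self-similar set, positive Hausdorff measure at the zero of the topological pressure forces the strong open set condition. We prove results of this kind for Moran constructions whose diameters are only quasi-multiplicative. As a consequence, the implication holds for all completely reducible self-affine sets in $\R^d$ of affinity dimension $s \le 1$. We show that it fails for every $1<s<d$, and also without complete reducibility. For every $s \le d$, we characterize the completely reducible self-affine sets of positive Hausdorff measure by a mass distribution property of an equilibrium state.
\end{abstract}

\maketitle

\section{Introduction}

Finitely many contractions $\fii_i$ of $\R^d$ determine a unique nonempty compact set $E = \bigcup_i \fii_i(E)$. This set is called \emph{self-similar} if the mappings are similitudes and \emph{self-affine} if they are affine. The \emph{open set condition} asks for a nonempty open set $V$ whose images $\fii_i(V)$ are disjoint subsets of $V$, and the \emph{strong open set condition} asks in addition that $V$ meets $E$. Suppose $E$ is self-similar and $t$ is the zero of the topological pressure. By Moran \cite{Moran} and Hutchinson \cite{Hutchinson}, the open set condition gives $\HH^t(E)>0$. Building on Bandt and Graf \cite{BandtGraf}, Schief \cite{Schief} proved that $\HH^t(E)>0$ in turn gives the strong open set condition. Peres, Rams, Simon, and Solomyak \cite{PRSS} extended his theorem to self-conformal sets.

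K\"aenm\"aki and Vilppolainen \cite{KV} took up the question for controlled Moran constructions. These are nested families of compact sets $X_\iii$, indexed by finite words, for which
\begin{equation} \label{eq:CMC}
  D^{-1} \le \frac{\diam(X_{\iii\jjj})}{\diam(X_\iii)\diam(X_\jjj)} \le D.
\end{equation}
Their main result \cite[Corollary 3.10]{KV} says that, on a tractable construction, $\HH^t(E)>0$ is equivalent to a separation condition called the ball condition, and also to the Ahlfors regularity of $E$. They obtain the strong open set condition for semiconformal iterated function systems, and leave open in \cite[Example 6.4]{KV} whether the ball condition implies the open set condition for all tractable systems. Rajala and Vilppolainen \cite{RV} carried the semiconformal theory to metric spaces. They also showed that the ball condition remains \emph{sufficient} for positive measure on weakly controlled constructions, where the lower bound in \eqref{eq:CMC} is not assumed.

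That lower bound usually fails on self-affine sets. For these, the natural exponent is the affinity dimension $s$ of Falconer \cite{Falconer88}, and characterizing $0<\HH^s(E)<\infty$ is an old problem, see \cite[\S 2]{Falconer92}. The strongest results we know of concern dominated systems in the plane, where the distortion is again bounded. B\'ar\'any, K\"aenm\"aki, and Yu \cite{BKY} treated the range $s \le 1$. For irreducible and strongly separated systems, they showed that $\HH^s(E)>0$ is equivalent to Ahlfors regularity and to a projective separation condition. For $1<s\le 2$, B\'ar\'any \cite{Barany} proved that $\HH^s(E)>0$ exactly when the equilibrium state projects to a mass distribution. If all the mappings have the same linear part, there is a version of Schief's theorem for a Hausdorff measure defined by a pseudo norm, see Fu, Gabardo, and Qiu \cite{FGQ}.

Our aim is to find out how much of this theory survives without bounded distortion. We prove the equivalences of \cite[Corollary 3.10]{KV} with the lower bound in \eqref{eq:CMC} replaced by quasi-multiplicativity (Corollary \ref{cor:moran}), and we deduce the strong open set condition without semiconformality (Corollary \ref{cor:IFS}). For self-affine sets this has the following consequences in every $\R^d$, with no domination or separation assumed. If the linear parts are irreducible and $s \le 1$, then either $\HH^s(E)=0$, or $E$ is Ahlfors regular and the strong open set condition holds (Corollary \ref{cor:irreducible}). If they are completely reducible, that is, block diagonal with irreducible blocks, then for $s \le 1$ positive measure still implies the strong open set condition (Theorem \ref{thm:small}). For all $s \le d$, it is equivalent to the mass distribution property of an ergodic equilibrium state (Theorem \ref{thm:affine}). The last result also contains the equivalence of B\'ar\'any quoted above.

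One would like Schief's theorem to hold for all self-affine sets. We show that this is false, and that neither hypothesis of Theorem \ref{thm:small} can be dropped. Example \ref{ex:triangular} is a triangular system with $s=1$ and $\HH^1(E)=1$ which fails the open set condition. It also answers the question of \cite{KV} in the negative. Theorem \ref{thm:counter} gives a completely reducible counterexample for each $d \ge 2$ and each $1<s<d$. We do not settle the endpoint $s=d \ge 2$, and we do not know whether there is an irreducible counterexample with $s>1$.

Section \ref{sec:mass} shows that positive Hausdorff measure produces an invariant mass distribution. The argument uses only upper bounds, which is what lets us dispense with \eqref{eq:CMC}. We apply it to Moran constructions in Section \ref{sec:moran}, pass from the ball condition to the open set condition in Section \ref{sec:IFS}, and treat self-affine sets in Section \ref{sec:affine}. Section \ref{sec:examples} contains the examples.

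\section{Invariant mass distribution} \label{sec:mass}

Our notation mostly follows \cite{KV}. Fix a finite set $I$ with $\#I \ge 2$, and let $I^* = \bigcup_{n \ge 1} I^n$ and $I^\infty = I^\N$. We write $|\iii|$ for the length of $\iii \in I^*$, $\iii^-$ for $\iii$ without its last letter, and $\omega|_n$ for the first $n$ letters of $\omega \in I^\infty$. For $A \subset I^\infty$, put $[\iii;A] = \{ \iii\omega : \omega \in A \}$ and $[\iii] = [\iii;I^\infty]$. The notation $\iii \bot \jjj$ means that $[\iii] \cap [\jjj] = \emptyset$. Measures on $I^\infty$ are Borel probability measures, and invariance and ergodicity refer to the left shift $\sigma$. Balls $B(x,r)$ are open, and $\HH^t_\infty$ is the Hausdorff content.

A \emph{weight} is a function $w \colon I^* \to (0,\infty)$ with $w(\iii\jjj) \le w(\iii)w(\jjj)$. Its \emph{pressure} is
\[
  P(w) = \lim_{n \to \infty} \tfrac1n \log \sum_{\iii \in I^n} w(\iii),
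\]
and an invariant measure $\mu$ is an \emph{equilibrium state} if
\begin{equation} \label{eq:equilibrium}
  \lim_{n \to \infty} \tfrac1n \sum_{\iii \in I^n} \mu([\iii]) \log \frac{w(\iii)}{\mu([\iii])} = P(w).
\end{equation}
The weight is \emph{quasi-multiplicative} if there are a finite set $F \subset I^*$ and $c>0$ such that
\[
  \max_{\kkk \in F} w(\iii\kkk\jjj) \ge c\,w(\iii)w(\jjj)
\]
for all $\iii,\jjj \in I^*$. We need the following result of Feng \cite[Theorem 5.5]{Feng11}.

\begin{proposition} \label{prop:gibbs}
If $w$ is a quasi-multiplicative weight, then there are an ergodic invariant measure $\mu$ and $c \ge 1$ such that
\[
  c^{-1} e^{-|\iii|P(w)} w(\iii) \le \mu([\iii]) \le c\, e^{-|\iii|P(w)} w(\iii)
\]
for all $\iii \in I^*$. In particular, $\sum_{\iii \in I^n} w(\iii) \le c\,e^{nP(w)}$.
\end{proposition}

We call this $\mu$ the \emph{Gibbs measure} of $w$.

Now let $\pi \colon I^\infty \to \R^d$ be continuous, $E = \pi(I^\infty)$, and $t>0$. Consider the following conditions on a weight $w$:
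\begin{itemize}
\item[(S1)] $K = \sup_n \sum_{\iii \in I^n} w(\iii) < \infty$.
\item[(S2)] There is $C \ge 1$ such that $\HH^t_\infty\bigl(\pi([\iii;A])\bigr) \le Cw(\iii)\diam\bigl(\pi(A)\bigr)^t$ for all $\iii \in I^*$ and $A \subset I^\infty$.
\end{itemize}
A measure $\mu$ on $I^\infty$ is a \emph{mass distribution} if there is $c>0$ such that $m = \mu \circ \pi^{-1}$ satisfies $m(B(x,r)) \le cr^t$ for all $x \in \R^d$ and $r>0$. In that case
\begin{equation} \label{eq:content}
  m(A) \le c\,\HH^t_\infty(A)
\end{equation}
for every Borel set $A \subset \R^d$.

\begin{theorem} \label{thm:mass}
Assume \textup{(S1)} and \textup{(S2)}. Then $\HH^t(E)<\infty$, and $\HH^t(E)>0$ if and only if there is an invariant mass distribution. Every invariant mass distribution $\mu$ is an equilibrium state and satisfies $\mu([\iii]) \le c'w(\iii)$ for some $c'>0$ and all $\iii \in I^*$.
\end{theorem}

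\begin{proof}
By (S1) and (S2),
\begin{equation} \label{eq:sumcontent}
  \sum_{\iii \in I^n} \HH^t_\infty\bigl(\pi([\iii])\bigr) \le CK\diam(E)^t.
\end{equation}
The diameters of these sets tend to zero uniformly as $n \to \infty$, so $\HH^t(E)<\infty$. If there is a mass distribution, then $\HH^t(E)>0$ by \eqref{eq:content}.

Suppose that $\HH^t(E)>0$. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, the set $E$ carries a probability measure satisfying \eqref{eq:content}. Lifting it to $I^\infty$ by \cite[Theorem 1.20]{Mattila}, we get a mass distribution $\nu$. For $A = \pi^{-1}(B(x,r))$ and every $n \in \N$,
\[
  \nu(\sigma^{-n}(A)) = \sum_{\iii \in I^n} \nu([\iii;A]) \le c\sum_{\iii \in I^n} \HH^t_\infty\bigl(\pi([\iii;A])\bigr) \le cCK(2r)^t.
\]
Let $\mu$ be a weak$^*$ accumulation point of the measures $\frac1N \sum_{n=1}^N \nu \circ \sigma^{-n}$. It is invariant, and $\mu(A) \le cCK(2r)^t$ because $A$ is open. Thus $\mu$ is a mass distribution.

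For any invariant mass distribution $\mu$, the bound $\mu([\iii]) \le c'w(\iii)$ follows from \eqref{eq:content} and (S2) with $A = I^\infty$. Together with (S1), it gives $P(w)=0$. The sum in \eqref{eq:equilibrium} is at least $-\log c'$ and, by Jensen's inequality, at most $\log K$. Hence $\mu$ is an equilibrium state.
\end{proof}

\begin{corollary} \label{cor:gibbs}
Suppose that $w$ is quasi-multiplicative, $P(w)=0$, and \textup{(S2)} holds. Then $\HH^t(E)>0$ if and only if the Gibbs measure of $w$ is a mass distribution.
\end{corollary}

\begin{proof}
Proposition \ref{prop:gibbs} gives (S1). By Theorem \ref{thm:mass}, an invariant mass distribution is absolutely continuous with respect to the Gibbs measure. The latter is ergodic, so the two coincide.
\end{proof}

\section{Quasi-multiplicative Moran construction} \label{sec:moran}

Let $X_\iii \subset \R^d$, $\iii \in I^*$, be compact sets of positive diameter, all contained in a compact set $X_\varnothing$. As in \cite{RV}, they form a \emph{weakly controlled Moran construction (WCMC)} if, for some $D \ge 1$ and all $\iii,\jjj \in I^*$,
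\begin{itemize}
\item[(W1)] $X_\iii \subset X_{\iii^-}$,
\item[(W2)] $\max_{\kkk \in I^n} \diam(X_\kkk) \to 0$ as $n \to \infty$,
\item[(W3)] $\diam(X_{\iii\jjj}) \le D\diam(X_\iii)\diam(X_\jjj)$,
\item[(W4)] $\diam(X_\iii) \ge D^{-1}\diam(X_{\iii^-})$.
\end{itemize}
Define $\pi$ by $\{\pi(\omega)\} = \bigcap_n X_{\omega|_n}$. The \emph{limit set} is $E = \pi(I^\infty)$. There is a unique $t>0$ for which the weight
\[
  w(\iii) = \bigl(D\diam(X_\iii)\bigr)^t
\]
has zero pressure, see \cite[\S 2]{RV}. We fix this $t$, and call the WCMC \emph{quasi-multiplicative} if $w$ is. Every controlled Moran construction of \cite{KV} is a quasi-multiplicative WCMC, by \eqref{eq:CMC} and \cite[Lemma 3.1]{KV}. The converse fails, see Example \ref{ex:derham}.

We recall the remaining notions from \cite{KV}. For $x \in E$ and $0<r<\diam(X_\varnothing)$, let
\begin{align*}
  Z(r) &= \{ \iii \in I^* : \diam(X_\iii) \le r < \diam(X_{\iii^-}) \}, \\
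  Z(x,r) &= \{ \iii \in Z(r) : X_\iii \cap B(x,r) \ne \emptyset \}.
\end{align*}
Each infinite word has exactly one prefix in $Z(r)$, and $\diam(X_\iii) > r/D$ for $\iii \in Z(r)$. The WCMC is \emph{tractable} if there is $C \ge 1$ such that
\[
  \dist(X_{\hhh\iii},X_{\hhh\jjj}) \le C\diam(X_\hhh)r
\]
whenever $\hhh \in I^*$, $\iii,\jjj \in Z(r)$, and $\dist(X_\iii,X_\jjj) \le r$. It has the \emph{finite clustering property} if $\sup_{x \in E}\limsup_{r \downarrow 0} \#Z(x,r) < \infty$. It satisfies the \emph{ball condition} if there is $0<\delta<1$ such that, for each $x \in E$ and all small enough $r$, one can choose points $x_\iii \in \conv(X_\iii)$, $\iii \in Z(x,r)$, for which the balls $B(x_\iii,\delta r)$ are disjoint. Either condition is \emph{uniform} if it holds, with one constant, for all $x \in E$ and $0<r<\diam(X_\varnothing)$.

The next lemma is \cite[Theorem 3.5]{KV}. Its proof does not need \eqref{eq:CMC}.

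\begin{lemma} \label{lem:ball}
For a WCMC, the (uniform) ball condition is equivalent to the (uniform) finite clustering property.
\end{lemma}

\begin{proof}
The balls $B(x_\iii,\delta r)$ lie in $B(x,3r)$. If they are disjoint, then $\#Z(x,r) \le (3/\delta)^d$. Conversely, suppose that $\#Z(x,r) \le M$ and put $\delta = (4MD)^{-1}$. Each set $\conv(X_\iii)$, $\iii \in Z(x,r)$, contains a segment of length $r/D$. We choose the centers on these segments one at a time. An earlier center rules out a length of at most $4\delta r$, so some choice always remains.
\end{proof}

\begin{lemma} \label{lem:lipschitz}
A tractable WCMC satisfies \textup{(S2)}.
\end{lemma}

\begin{proof}
Let $\hhh \in I^*$, $\omega,\eta \in I^\infty$, and $r > |\pi(\omega)-\pi(\eta)|$. If $r<\diam(X_\varnothing)$, let $\iii$ and $\jjj$ be the prefixes of $\omega$ and $\eta$ in $Z(r)$. Then $\dist(X_\iii,X_\jjj) \le r$, and so
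\begin{align*}
  |\pi(\hhh\omega)-\pi(\hhh\eta)| &\le \diam(X_{\hhh\iii}) + \dist(X_{\hhh\iii},X_{\hhh\jjj}) + \diam(X_{\hhh\jjj}) \\
  &\le (2D+C)\diam(X_\hhh)r.
\end{align*}
For larger $r$, the left-hand side is at most $\diam(X_\hhh)r/\diam(X_\varnothing)$. Hence the diameter of $\pi([\hhh;A])$ is at most a constant times $\diam(X_\hhh)\diam(\pi(A))$, and (S2) follows.
\end{proof}

\begin{theorem} \label{thm:moran}
If a tractable quasi-multiplicative WCMC has $\HH^t(E)>0$, then it has the uniform finite clustering property.
\end{theorem}

\begin{proof}
Let $\mu$ be the Gibbs measure of $w$ and $m = \mu \circ \pi^{-1}$. There is $c \ge 1$ such that
\begin{equation} \label{eq:gibbsZ}
  c^{-1}r^t \le \mu([\iii]) \le cr^t
\end{equation}
whenever $\iii \in Z(r)$. The cylinders $[\iii]$, $\iii \in Z(x,r)$, are disjoint and $\pi$ maps them into $B(x,2r)$. Therefore
\[
  \#Z(x,r) \le cr^{-t}m(B(x,2r)).
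\]
By Lemma \ref{lem:lipschitz} and Corollary \ref{cor:gibbs}, the right-hand side is bounded.
\end{proof}

We arrive at the promised extension of \cite[Corollary 3.10]{KV}.

\begin{corollary} \label{cor:moran}
For a tractable quasi-multiplicative WCMC, the following are equivalent:
\begin{enumerate}
\item The ball condition.
\item The uniform ball condition.
\item $\HH^t(E)>0$.
\item The set $E$ is Ahlfors $t$-regular, that is, $\HH^t(E \cap B(x,r))$ is comparable to $r^t$, uniformly for $x \in E$ and small $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (2)$\Rightarrow$(1) and (4)$\Rightarrow$(3) are trivial, and (3)$\Rightarrow$(2) follows from Theorem \ref{thm:moran} and Lemma \ref{lem:ball}. With $m$ as above, \eqref{eq:gibbsZ} gives
\[
  c^{-1}(r/2)^t \le m(B(x,r)) \le c\,\#Z(x,r)\,r^t.
\]
Under (1), the upper $t$-density of $m$ is thus bounded on $E$, and (3) follows from the density theorem \cite[Proposition 2.2]{Falconer97}. Under (2), $m(B(x,r))$ is comparable to $r^t$. The same theorem then shows that $m$ is comparable to $\HH^t|_E$, which gives (4).
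\end{proof}

\section{Iterated function system} \label{sec:IFS}

An \emph{iterated function system (IFS)} is a family of injective contractions $\fii_i \colon \Omega \to \Omega$, $i \in I$, of an open set $\Omega \subset \R^d$, for which there is a nonempty compact set $X \subset \Omega$ with $\fii_i(X) \subset X$ for all $i$. Given such an $X$, we write $\fii_\iii = \fii_{i_1} \circ \cdots \circ \fii_{i_n}$, $X_\iii = \fii_\iii(X)$, and $X_\varnothing = X$.

A nonempty open set $U \subset \Omega$ is \emph{feasible} if $\fii_\iii(U) \cap \fii_\jjj(U) = \emptyset$ whenever $\iii \bot \jjj$. By \cite[Lemma 5.3]{KV}, the open set condition (OSC) holds exactly when there is a feasible set, and the strong OSC holds exactly when some feasible set meets $E$. Images $\fii_\iii(U)$ and nonempty open subsets of a feasible set are again feasible.

The following theorem rests on the idea of Bandt and Graf \cite{BandtGraf} and Schief \cite{Schief} that overlaps can be stacked. Without bounded distortion, we cannot tell which of two overlapping pieces will be the larger one after further mappings are applied. We therefore keep both alternatives at every step and choose between them only at the end.

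\begin{theorem} \label{thm:SOSC}
Suppose that the sets $X_\iii = \fii_\iii(X)$ form a WCMC satisfying the uniform ball condition. Then there is $\hhh \in I^*$ such that $X_{\iii\hhh} \cap X_{\jjj\hhh} = \emptyset$ whenever $\iii \bot \jjj$. Consequently, the OSC holds if $X$ has nonempty interior, and the strong OSC holds if this interior meets $E$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ball}, there is $N \in \N$ with $\#Z(x,r)<N$ for all $x$ and $r$. Suppose that no $\hhh$ has the stated property. Since the mappings are injective, we can cancel common prefixes. So for each $\hhh$ there are words $\iii$ and $\jjj$ with different first letters such that $X_{\iii\hhh} \cap X_{\jjj\hhh} \ne \emptyset$.

Choose $\hhh_0$ with $2(N+1)D\diam(X_{\hhh_0})<1$. For $k=1,\ldots,N$, choose $\iii_k$ and $\jjj_k$ with different first letters such that
\begin{equation} \label{eq:overlap}
  X_{\iii_k\hhh_{k-1}} \cap X_{\jjj_k\hhh_{k-1}} \ne \emptyset,
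\end{equation}
and put $\hhh_k = \iii_k\hhh_{k-1}$. Let $R$ be the set of words $\uuu = \uuu_N \cdots \uuu_1$ with $\uuu_k \in \{\iii_k,\jjj_k\}$ for each $k$. Take $\vvv = \vvv_N \cdots \vvv_1 \in R$ for which $\diam(X_\vvv)$ is largest, and set $r = \diam(X_\vvv)/2$. By (W3),
\[
  \diam(X_{\uuu\hhh_0}) < r/(N+1)
\]
for all $\uuu \in R$.

Let $\uuu \in R$, and let $k$ be the smallest index with $\uuu_k = \jjj_k$, if there is one. Then $\uuu\hhh_0 = \uuu_N \cdots \uuu_{k+1}\jjj_k\hhh_{k-1}$. By \eqref{eq:overlap}, the set $X_{\uuu\hhh_0}$ meets $X_{\uuu'\hhh_0}$, where $\uuu'$ is obtained by replacing the block $\jjj_k$ with $\iii_k$. Repeating this, we join $X_{\uuu\hhh_0}$ to $X_{\hhh_N}$ by a chain of at most $N+1$ such sets. Fixing $x \in \pi([\hhh_N])$, we conclude that
\[
  X_{\uuu\hhh_0} \subset B(x,r)
\]
for all $\uuu \in R$.

For each $k$, let $\vvv^{(k)} \in R$ be obtained from $\vvv$ by switching the block $\vvv_k$ to its alternative. Pick $\omega_k \in [\vvv^{(k)}\hhh_0]$ and let $\kkk_k$ be its prefix in $Z(r)$. As $\pi(\omega_k) \in B(x,r)$, we have $\kkk_k \in Z(x,r)$. The longest common prefix of $\omega_k$ and $\vvv$ is $\vvv_N \cdots \vvv_{k+1}$. Its piece contains $X_\vvv$ and thus has diameter at least $2r$, so $\kkk_k$ is longer than this prefix. The words $\kkk_1,\ldots,\kkk_N$ therefore branch off from $\vvv$ at different positions and are distinct. This contradicts $\#Z(x,r)<N$.

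Finally, the image of the interior of $X$ under $\fii_\hhh$ is open by the invariance of domain. If it is nonempty, it is feasible. It meets $E$ if the interior of $X$ does.
\end{proof}

\begin{corollary} \label{cor:IFS}
Suppose that $X$ is a neighborhood of $E$ and that the sets $\fii_\iii(X)$ form a tractable quasi-multiplicative WCMC. If $\HH^t(E)>0$, then the strong OSC holds.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:moran} and Theorem \ref{thm:SOSC}.
\end{proof}

\section{Affine iterated function system} \label{sec:affine}

Let $\fii_i(x) = A_ix+v_i$, where $A_i \in GL_d(\R)$ and $\|A_i\|<1$, and write $A_\iii = A_{i_1} \cdots A_{i_n}$. The IFS is \emph{irreducible} if the matrices $A_i$ have no common invariant subspace other than $\{0\}$ and $\R^d$. It is \emph{completely reducible} if $\R^d$ is a direct sum of invariant subspaces on each of which they are irreducible.

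Let $\alpha_1(A) \ge \cdots \ge \alpha_d(A)$ be the singular values of $A$. For $s = k+\gamma \le d$, where $k \ge 0$ is an integer and $0<\gamma \le 1$, put
\[
  \psi^s(A) = \alpha_1(A) \cdots \alpha_k(A)\alpha_{k+1}(A)^\gamma = \|A^{\wedge k}\|^{1-\gamma}\|A^{\wedge (k+1)}\|^\gamma.
\]
The \emph{affinity dimension} is the number $s$ for which the weight $\iii \mapsto \psi^s(A_\iii)$ has zero pressure. We assume that $\sum_i |\det A_i| \le 1$, so that it lies in $(0,d]$, and from now on $s$ denotes this number. As in \cite{Falconer88}, we may cover the image of a ball of radius $r$ under $A_\iii$ by cubes of side $\alpha_{k+1}(A_\iii)r$. This shows that the weight satisfies (S2) with $t=s$. Condition (S1) reads
\begin{equation} \label{eq:bounded}
  \sup_n \sum_{\iii \in I^n} \psi^s(A_\iii) < \infty.
\end{equation}
It holds for dominated planar systems, see \cite[\S 1.1]{Barany}. The following lemma comes from the work of Bochi and Morris \cite{BochiMorris}, whose argument we recall.

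\begin{lemma} \label{lem:bounded}
A completely reducible affine IFS satisfies \eqref{eq:bounded}.
\end{lemma}

\begin{proof}
The Zariski closure $G$ of $\{A_\iii : \iii \in I^*\}$ in $GL_d(\R)$ is a group. Let $G^0$ be its Zariski identity component, a normal subgroup of finite index. Exterior powers of a completely reducible real representation are completely reducible \cite{Chevalley}, and by Clifford's theorem so are their restrictions to a normal subgroup. Hence $\wedge^k\R^d$ and $\wedge^{k+1}\R^d$ are direct sums of $G^0$-irreducible subspaces. For a pair $(V,W)$ of summands, one from each sum, put
\[
  w(\iii) = \max_{g \in G} \|A_\iii^{\wedge k}|gV\|^{1-\gamma}\|A_\iii^{\wedge(k+1)}|gW\|^\gamma.
\]
The maximum is over the finite orbit of $(V,W)$. This is a weight with $w(\iii) \le \psi^s(A_\iii)$, so $P(w) \le 0$. Moreover, $\psi^s(A_\iii)$ is at most a constant times the largest of these finitely many weights. By Proposition \ref{prop:gibbs}, it suffices to prove that $w$ is quasi-multiplicative.

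Take two pairs $(V_1,W_1)$ and $(V_2,W_2)$ in the orbit, and unit vectors $x_l \in V_l$ and $y_l \in W_l$. Some coset of $G^0$ maps $(V_2,W_2)$ to $(V_1,W_1)$. By irreducibility, neither of the polynomials $g \mapsto \langle gx_2,x_1 \rangle$ and $g \mapsto \langle gy_2,y_1 \rangle$ vanishes identically on this coset. The coset is an irreducible variety in which the products $A_\kkk$ are Zariski dense, so both polynomials are nonzero at some $A_\kkk$ in it. By compactness, we can take $\kkk$ from a fixed finite set $F$ and bound both values away from zero.

Now let $\iii,\jjj \in I^*$. Let $(V_1,W_1)$ realize $w(\iii)$, and let $x_1,y_1$ be most expanded directions of $A_\iii$ in it. Let $(V_2,W_2)$ be the image under $A_\jjj$ of a pair realizing $w(\jjj)$, and let $x_2,y_2$ be the normalized images of most expanded directions of $A_\jjj$ in that pair. The corresponding $\kkk \in F$ gives $w(\iii\kkk\jjj) \ge c\,w(\iii)w(\jjj)$.
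\end{proof}

\begin{theorem} \label{thm:affine}
Suppose that an affine IFS is completely reducible or, more generally, satisfies \eqref{eq:bounded}. Then $\HH^s(E)<\infty$, and $\HH^s(E)>0$ if and only if $\psi^s$ has an ergodic equilibrium state $\mu$ for which $m = \mu \circ \pi^{-1}$ satisfies
\[
  m(B(x,r)) \le cr^s
\]
for some $c>0$ and all $x \in \R^d$ and $r>0$. In this case, $m(\fii_i(E) \cap \fii_j(E)) = 0$ whenever $i \ne j$.
\end{theorem}

\begin{proof}
By \cite[Theorem 1]{BochiMorris} and the ergodic decomposition, every equilibrium state of $\psi^s$ is a convex combination of finitely many ergodic ones. If the combination is a mass distribution, so is each component with positive coefficient. The finiteness and the equivalence thus follow from Theorem \ref{thm:mass}.

By \eqref{eq:content} and \eqref{eq:sumcontent}, the functions $x \mapsto \#\{ \iii \in I^n : x \in \fii_\iii(E) \}$ have bounded $m$-integrals. They increase to $\#\pi^{-1}(x)$, which is therefore finite $m$-almost everywhere. Let $O$ be the set of $\omega \in I^\infty$ such that $\pi(\omega) \in \fii_j(E)$ for some $j \ne \omega_1$. Whenever $\sigma^n(\omega) \in O$, the point $\pi(\omega)$ has a preimage which first differs from $\omega$ at position $n+1$. The Poincar\'e recurrence theorem now gives $\mu(O)=0$, and $O$ contains $\pi^{-1}(\fii_i(E) \cap \fii_j(E))$.
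\end{proof}

We turn to the range $s \le 1$, where $\psi^s(A) = \|A\|^s$. Let $X$ be a closed ball which is a neighborhood of $E$ and is mapped into itself by each $\fii_i$. Since $\diam(X_\iii) = \|A_\iii\|\diam(X)$, the sets $X_\iii$ form a tractable WCMC with $t=s$. When we speak of the ball condition or the quasi-multiplicativity of an affine IFS, we mean this WCMC. An irreducible IFS is quasi-multiplicative by \cite[Proposition 2.8]{Feng09}.

If $\Pi \ne 0$ is a linear projection commuting with every $A_i$, we call the IFS $\{ x \mapsto A_ix+\Pi v_i \}$ on $\Pi(\R^d)$ a \emph{factor}. Its invariant set is $\Pi(E)$.

\begin{theorem} \label{thm:small}
Suppose that an affine IFS is completely reducible and $s \le 1$. Then $\HH^s(E)>0$ if and only if it has a quasi-multiplicative factor of affinity dimension $s$ satisfying the ball condition. In this case, $\Pi(E)$ is Ahlfors $s$-regular and the original IFS satisfies the strong OSC.
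\end{theorem}

\begin{proof}
Suppose there is such a factor. By Corollary \ref{cor:moran}, $\Pi(E)$ is Ahlfors $s$-regular, and hence $\HH^s(E)>0$. By Corollary \ref{cor:IFS}, the factor has a feasible set $U$ meeting $\Pi(E)$. Then $\Pi^{-1}(U)$ is feasible for the original IFS and meets $E$.

Conversely, suppose that $\HH^s(E)>0$, and let $\mu$ be the ergodic mass distribution of Theorem \ref{thm:affine}. Write $\R^d = \bigoplus_l V_l$ with each $V_l$ invariant and irreducible. The weight $w_l(\iii) = \|A_\iii|V_l\|^s$ is quasi-multiplicative, so it has a Gibbs measure $\mu_l$. Its pressure is at most zero. Call $l$ \emph{good} if $P(w_l)=0$ and $\mu_l = \mu$.

By martingale convergence, $\mu_l([\omega|_n])/\mu([\omega|_n])$ has a finite limit for $\mu$-almost every $\omega$. The limit is zero if $\mu_l \ne \mu$, since distinct ergodic measures are mutually singular. Hence, if $l$ is not good,
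\begin{equation} \label{eq:negligible}
  w_l(\omega|_n)/\mu([\omega|_n]) \to 0
\end{equation}
for $\mu$-almost every $\omega$. By Theorem \ref{thm:mass}, $\mu([\iii])$ is at most a constant times $\max_l w_l(\iii)$, so some $l$ is good.

Let $V$ be the sum of the good subspaces, $V'$ the sum of the others, and $\Pi$ the projection onto $V$ along $V'$. Then $\|A_\iii|V\|^s$ is comparable to $\mu([\iii])$ and to $w_l(\iii)$ for each good $l$. Thus the factor given by $\Pi$ is quasi-multiplicative and has affinity dimension $s$.

Fix a ball $B \subset V$ of radius $r$, and put $S = (\Pi \circ \pi)^{-1}(B)$ and
\[
  G_n = \{ \iii \in I^n : \|A_\iii|V'\| \le r\|A_\iii|V\| \}.
\]
For $\iii \in G_n$, the diameter of $\pi([\iii;S])$ is at most a constant times $r\|A_\iii|V\|$. As $\mu$ is a mass distribution, we get $\mu([\iii;S]) \le Cr^s\mu([\iii])$, with $C$ independent of $B$ and $\iii$. By invariance,
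\[
  \mu(S) = \sum_{\iii \in I^n} \mu([\iii;S]) \le Cr^s + \sum_{\iii \in I^n \setminus G_n} \mu([\iii]).
\]
The last sum tends to zero by \eqref{eq:negligible}. Therefore $\mu(S) \le Cr^s$, and so $\HH^s(\Pi(E))>0$. Corollary \ref{cor:moran} shows that the factor satisfies the ball condition.
\end{proof}

An irreducible IFS is its own only factor, so in that case the outcome is as follows.

\begin{corollary} \label{cor:irreducible}
For an irreducible affine IFS on $\R^d$ with affinity dimension $s \le 1$, the following are equivalent, and they imply the strong OSC:
\begin{enumerate}
\item The ball condition.
\item $\HH^s(E)>0$.
\item The set $E$ is Ahlfors $s$-regular.
\end{enumerate}
\end{corollary}

\section{Examples} \label{sec:examples}

We first check that positive measure does not itself force \eqref{eq:CMC}, so that our results do cover new sets. After that, we show that the hypotheses of Theorem \ref{thm:small} are needed.

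\begin{example} \label{ex:derham}
The corner cutting curve of de Rham \cite{deRham} is, up to an affine change of coordinates, the invariant set of $\fii_1(x) = A_1x$ and $\fii_2(x) = A_2x + A_1z$, where
\[
  A_1 = \frac13\begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
  A_2 = \frac13\begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix}, \qquad
  z = \begin{pmatrix} 1 \\ 1 \end{pmatrix}.
\]
The matrices are irreducible and nonnegative, and $(A_1+A_2)z=z$. Hence $\sum_{\iii \in I^n}\|A_\iii\|$ is comparable to one and $s=1$. Since $\fii_1(0)=0$, $\fii_1(z)=\fii_2(0)$, and $\fii_2(z)=z$, the set $E$ is a curve from $0$ to $z$. So $\HH^1(E)>0$, and all the conditions of Corollary \ref{cor:irreducible} hold. However, $\|A_1^n\|$ is comparable to $n3^{-n}$. The system is therefore not dominated. As $E$ is not contained in a line, \eqref{eq:CMC} fails for every choice of $X$.
\end{example}

\begin{example} \label{ex:triangular}
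Let $I = \{0,1,2\}$ and
\begin{align*}
  \fii_0(x,y) &= (\tfrac18x,\ \tfrac14y), \\
  \fii_1(x,y) &= (\tfrac18+\tfrac34x+\tfrac18y,\ \tfrac14y), \\
  \fii_2(x,y) &= (\tfrac78+\tfrac18x,\ \tfrac14y).
\end{align*}
These are contractions of $\R^2$, and $E = [0,1] \times \{0\}$. The matrices are nonnegative, and their sum is triangular with eigenvalues $1$ and $\frac34$. Thus $s=1$, \eqref{eq:bounded} holds, and $\HH^1(E)=1$. On $E$, the mappings are similitudes whose images are nonoverlapping segments. Hence the IFS is tractable in the sense of \cite[\S 5]{KV}, with $E$ as the reference set, and it satisfies the ball condition in the sense used there.

We claim that the OSC fails. If it holds, there is a feasible open rectangle $J \times J'$. Applying $\fii_0$ repeatedly and shrinking, we may assume that $J'$ lies in $(0,1)$ or in $(-1,0)$. The map $(x,y) \mapsto (1-x,-y)$ conjugates the IFS to itself, so we may assume the former. For $\kkk \in I^n$, let $h_\kkk$ be the first coordinate of $\fii_\kkk$. With powers denoting repeated letters,
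\begin{align*}
  \fii_{12^{3n}}(x,y) &= \bigl( \tfrac78 + \tfrac18 64^{-n}(y + 6 \cdot 8^{-n}(x-1)),\ 4^{-3n-1}y \bigr), \\
  \fii_{20^{2n}\kkk}(x,y) &= \bigl( \tfrac78 + \tfrac18 64^{-n}h_\kkk(x,y),\ 4^{-3n-1}y \bigr).
\end{align*}
Fix $x \in J$ and $y_0 \in J'$. Choose $\omega$ with $\pi(\omega) = (y_0,0)$ and let $\kkk = \omega|_n$. Then $h_\kkk(x,y) \to y_0$ as $n \to \infty$, uniformly in $y \in J'$. For large $n$, the intermediate value theorem gives $y \in J'$ with $y + 6 \cdot 8^{-n}(x-1) = h_\kkk(x,y)$. The two mappings agree at $(x,y)$, which contradicts feasibility.

This answers the question in \cite[Example 6.4]{KV}. By Theorem \ref{thm:SOSC}, there is no such example whose reference set has interior points. The same theorem shows that the uniform ball condition fails here when $X$ is a ball. So quasi-multiplicativity cannot be removed from Corollary \ref{cor:moran}, or even be replaced by (S1).
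\end{example}

Kamalutdinov and Tetenov \cite{KT} showed that a single point of intersection can destroy the OSC of a self-similar set, and with it the Hausdorff measure. In our last example a single point also destroys the OSC. The contact is made by a cusp which is so thin that the measure survives.

\begin{theorem} \label{thm:counter}
For every $d \ge 2$ and $1<s<d$, there is a completely reducible affine IFS on $\R^d$ with affinity dimension $s$ such that $0<\HH^s(E)<\infty$ and the OSC fails.
\end{theorem}

\begin{proof}
Write $s = k+1+\gamma$, where $k \ge 0$ is an integer and $0<\gamma \le 1$. Let $\F=\R$ if $\gamma<1$ and $\F=\C$ if $\gamma=1$, and put $e = \dim_\R \F$. Then $\gamma<e$ and $k+1+e \le d$. We construct an example of affinity dimension $1+\gamma$ on $\R \times \F$, and add the remaining coordinates at the end.

\smallskip
\emph{Step 1: The mappings.}
Let $I = \{1,\ldots,2M\} \cup \{0,0',*,*'\}$ and $\kappa = M^{-1/\gamma}$. Since $\gamma<e$, we can fix $M \ge 3$ so large that $\kappa \le \frac14$, $(2M+4)\kappa^e<1$, and there are points $v_i \in \F$, $i \ne *$, at mutual distances at least $4\kappa$, with $|v_i| \le \frac12$ and $v_0=0$.

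Choose $\beta>0$ and $b \in \F$ so that
\[
  M|b|^\gamma + 2\beta^\gamma = 1, \qquad \beta \le |b|^{14},
\]
and $\log|b|/\log\beta$ is irrational. This is possible by continuity, since $|b| \uparrow \kappa$ as $\beta \downarrow 0$. If $\F=\R$, take $b<0$. If $\F=\C$, take the argument of $b$ so that $1$, $\log|b|/\log\beta$, and $\arg(b)/2\pi$ are rationally independent. By Kronecker's theorem,
\begin{equation} \label{eq:dense}
  \{ b^n\beta^{-q} : n \ge n_0,\ q \in \Z \} \text{ is dense in } \F \text{ for every } n_0.
\end{equation}

Let $b_i=b$ for $i \in \{1,\ldots,2M\}$ and $b_i=\beta$ for the other four letters. Let $u_i = \frac12$ and $u_{M+i}=1$ for $1 \le i \le M$, and let $(u_0,u_{0'},u_*,u_{*'}) = (0,\frac12,1,\frac32)$. Define
\[
  \fii_i(x,y) = (g_i(x),f_i(y)) = (\tfrac12x+u_i,\ b_iy+v_i).
\]
Only $v_* = \theta$ remains to be chosen. We will take $\theta \in f_1(Y)$, where $Y = \{ y \in \F : |y| \le 1 \}$. For any such $\theta$, we have $f_i(Y) \subset Y$, $E \subset [0,3] \times Y$, and
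\begin{equation} \label{eq:gap}
  \dist(f_i(Y),f_j(Y)) \ge \kappa \quad \text{if } i \ne j \text{ and } \{i,j\} \ne \{1,*\}.
\end{equation}
The invariant set $K_\theta$ of $\{f_i\}$ depends continuously on $\theta$ in the Hausdorff metric. It is nowhere dense, because $\sum_i |b_i|^e<1$. Since $\sum_i \frac12|b_i|^\gamma = 1$, the affinity dimension of $\{\fii_i\}$ is $1+\gamma$.

Write $\pi(\eta) = (x(\eta),y(\eta))$. For $\eta \in \{1,2,3\}^\N$, we have $x(\eta)=1$, and $y(\eta) = \sum_n b^{n-1}v_{\eta_n}$ does not depend on $\theta$.

\smallskip
\emph{Step 2: The point of contact.}
Let $W_1,W_2,\ldots$ be nonempty bounded open sets forming a base for the topology of $\F$. We construct $\omega \in \{1,2,3\}^\N$ with $\omega_1=1$ such that $\theta = y(\omega)$ has the following properties:
\begin{itemize}
\item[(a)] $\dist\bigl(y(\sigma^p\omega),\ \theta+\beta K_\theta\bigr) \ge |b|^p$ whenever $p \ge 1$ and $\omega_{p+1}=1$.
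\item[(b)] For each $j$ there are $p \ge j$ and $q \ge 0$ with $\beta^{-q-1}(y(\sigma^p\omega)-\theta) \in W_j$.
\end{itemize}
In this step, cylinders are taken in $\{1,2,3\}^\N$. We define prefixes $\hhh_j$ of $\omega$ and numbers $\delta_j>0$ so that
\begin{equation} \label{eq:induction}
  \dist\bigl(y(\sigma^p\eta),\ \theta+\beta K_\theta\bigr) \ge \max\{\delta_j,|b|^p\}
\end{equation}
whenever $\eta \in [\hhh_j]$, $\theta \in y([\hhh_j])$, $1 \le p<|\hhh_j|$, and $\eta_{p+1}=1$. For $\hhh_1=1$ and $\delta_1=1$, there is nothing to check.

Given $\hhh_j$, put $\theta' = y(\hhh_j2^\infty)$. Choose $\ell \ge 0$ with $\beta^\ell W_j \subset B(0,\kappa)$. The set $W = \{ z \in W_j : \beta^\ell z \notin K_{\theta'} \}$ is open and nonempty. By \eqref{eq:gap}, $K_{\theta'} \cap B(0,\kappa) \subset \beta K_{\theta'}$. Hence $\beta^qz \notin K_{\theta'}$ for all $z \in W$ and $q \ge \ell$. By \eqref{eq:dense}, there are $n \ge |\hhh_j|$ and $q \ge \ell$ such that
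\[
  z = \beta^{-q-1}b^n(v_3-v_2) \in W.
\]
For $\kkk = \hhh_j2^{n-|\hhh_j|}3$, we then have $y(\kkk2^\infty)-\theta' = \beta^{q+1}z \notin \beta K_{\theta'}$. By continuity, there are $L \in \N$ and $0<\delta_{j+1} \le \delta_j$ such that
\begin{equation} \label{eq:return}
  \dist\bigl(y(\eta),\ \theta+\beta K_\theta\bigr) \ge \delta_{j+1}
  \quad \text{and} \quad
  \beta^{-q-1}(y(\eta)-\theta) \in W_j
\end{equation}
for all $\eta \in [\kkk2^L]$ and $\theta \in y([\hhh_j2^L])$. Take $N \ge \max\{L,j\}$ with $|b|^N \le \delta_{j+1}$, and put
\[
  \hhh_{j+1} = \hhh_j2^N\kkk2^L.
\]
The new occurrences of the letter $1$ all have $p \ge N$ and lie in the copy of $\hhh_j$ which begins $\kkk$. For the first of them, the distance in \eqref{eq:induction} is at least $\delta_{j+1}$ by \eqref{eq:return}. For the others, it is at least $\delta_j$ by the induction hypothesis. Thus \eqref{eq:induction} holds for $j+1$.

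The limit $\omega$ of the words $\hhh_j$ satisfies (a) by \eqref{eq:induction} and (b) by \eqref{eq:return}. We fix $v_* = \theta = y(\omega)$, so that $\fii_*(0,0) = \pi(\omega)$.

\smallskip
\emph{Step 3: The OSC fails.}
Every nonempty open subset of $\R \times \F$ contains a set $J \times W$, where $J$ and $W$ are nonempty and open. Fix $y \in W$. By (b), there are arbitrarily large $p$, with corresponding $q \ge 0$, for which $z = \beta^{-q-1}(y(\sigma^p\omega)-\theta)$ lies in a fixed compact subset of $W$. If $p$ is large enough, then $y' = z + (\beta/b)^py \in W$. The words
\[
  \iii = (\omega|_p)\,{*}\,0^q \qquad \text{and} \qquad \jjj = {*}\,0^{p+q}
\]
have the same length and different first letters. They satisfy $g_\iii(x) = 1+2^{-p-q-1}x = g_\jjj(x)$ and
\[
  f_\iii(y') = \theta + b^p\bigl(\theta+\beta^{q+1}y'-y(\sigma^p\omega)\bigr) = \theta+\beta^{p+q+1}y = f_\jjj(y).
\]
So $\fii_\iii(J \times W)$ meets $\fii_\jjj(J \times W)$, and no set is feasible.

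\smallskip
\emph{Step 4: The cusp is thin.}
Let $1<x \le \frac52$ and $x' = g_*^{-1}(x) = 2(x-1)$. Let $n \ge 0$ be the smallest integer with $x' \ge 2^{-n-1}$. Since $u_i \ge \frac12$ for $i \ne 0$, every $\eta$ with $x(\eta)=x'$ begins with $0^n$. Hence
\begin{equation} \label{eq:cusp}
  |y-\theta| \le \beta^{n+1} \quad \text{if } (x,y) \in \fii_*(E).
\end{equation}

Next, let $(x,y) = \pi(\eta)$ with $\eta_1=1$, and let $p \ge 1$ be the length of the longest common prefix of $\eta$ and $\omega$. Then $2^{-n-2} \le x-1 \le 2^{1-p}$, so $p \le n+3$. We have $|y(\sigma^p\eta)-y(\sigma^p\omega)| \ge |b|^p$. Indeed, this follows from (a) if $\omega_{p+1}=1$ and $\eta_{p+1}=*$, and from \eqref{eq:gap} otherwise. Thus $|y-\theta| \ge |b|^{2p} \ge |b|^{2n+6}$.

Comparing this with \eqref{eq:cusp} and recalling that $\beta \le |b|^{14}$, we see that the slices of $\fii_1(E)$ and $\fii_*(E)$ over $x$ are at least $|b|^{2n+7}$ apart. In particular, these two pieces meet only at $\pi(\omega)$. Moreover, if a subset of $\F$ of diameter at most $r$ meets both slices, then
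\begin{equation} \label{eq:thin}
  \beta^{n+1} \le |b|^{4n+14} \le r^2.
\end{equation}

\smallskip
\emph{Step 5: The measure is positive.}
Let $m$ be the projection under $\pi$ of the Bernoulli measure with probabilities $\frac12|b_i|^\gamma$. The letters form the pairs $\{0,0'\}$, $\{*,*'\}$, and $\{i,M+i\}$. Within a pair, the probabilities are equal and the values $u_i$ differ by $\frac12$. Hence the first marginal of $m$ is the convolution of a probability measure with the Lebesgue measure on $[0,1]$. So we can write $m = \int \delta_x \times m_x\,dx$, where $m_x(\F) \le 1$ and $m_x$ is concentrated on the slice of $E$ over $x$. Self-affinity gives
\begin{equation} \label{eq:slices}
  m_x = \sum_{i \in I} |b_i|^\gamma\, m_{g_i^{-1}(x)} \circ f_i^{-1}
\end{equation}
for almost every $x$. Fix a set $G \subset \R \setminus \{1\}$ of full measure on which all this holds and which every $g_i^{-1}$ maps into itself. Put
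\[
  \Theta(r) = r^{-\gamma}\sup\{ m_x(A) : x \in G \text{ and } A \subset \F \text{ is Borel with } \diam(A) \le r \}.
\]
Clearly $\Theta(r) \le r^{-\gamma}$.

Let $x \in G$ and $\diam(A) \le r<\kappa$. The $i$th term of \eqref{eq:slices} gives $A$ a mass of at most $r^\gamma\Theta(r/|b_i|)$. By \eqref{eq:gap}, either at most one term gives it positive mass, or exactly the terms $1$ and $*$ do. In the latter case, let $x'$ and $n$ be as in Step 4. At points smaller than $\frac12$, only the term $0$ is present in \eqref{eq:slices}. Applying this $n$ times gives $m_{x'}(\F) \le \beta^{n\gamma}$. So the term $*$ has total mass at most $\beta^{(n+1)\gamma}$, which is at most $r^{2\gamma}$ by \eqref{eq:thin}. It follows that
\[
  \Theta(r) \le \max_{i \in I}\Theta(r/|b_i|) + r^\gamma
\]
for $r<\kappa$. We iterate until the argument is at least $\kappa$. As it at least doubles each time,
\[
  \Theta(r) \le \kappa^{-\gamma} + \sum_{j \ge 0} 2^{-j\gamma}
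\]
for all $r>0$. Integrating in $x$, we find $C$ such that every ball of radius $r$ has $m$-measure at most $Cr^{1+\gamma}$.

\smallskip
\emph{Step 6: The remaining coordinates.}
On $\R \times \F \times \R^k \times \R^{d-k-1-e}$, consider the mappings
\[
  (x,y,z,z') \mapsto \bigl(\fii_i(x,y),\ \tfrac12(z+a),\ \beta z'\bigr), \qquad i \in I,\ a \in \{0,1\}^k.
\]
Their linear parts are block diagonal with conformal blocks, so the IFS is completely reducible. On these matrices, $\psi^s$ is multiplicative with values $2^{-k-1}|b_i|^\gamma$. The values sum to one, so the affinity dimension is $s$.

The invariant set $E \times [0,1]^k \times \{0\}$ carries the product of $m$, the Lebesgue measure, and a point mass. This measure gives a ball of radius $r$ a mass of at most $C'r^s$. Hence the $s$-dimensional Hausdorff measure of the set is positive, and it is finite by Theorem \ref{thm:affine}. Finally, the words $\iii$ and $\jjj$ of Step 3 have the same length. Taking $a=0$ at every letter, they act identically on $(z,z')$. Thus no open product set is feasible, and the OSC fails.
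\end{proof}

\end{document}
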